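\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Pout}{P_{\mathrm{out}}}
\newcommand{\dNAF}{d_{\mathrm{NAF}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\ns}{n_{\mathrm s}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\OK}{\mathcal O_{\mathbb K}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dleq}{\mathrel{\dot\leq}}
\newcommand{\dgeq}{\mathrel{\dot\geq}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof That NVD Codes Are Optimal for the MIMO Amplify-and-Forward Cooperative Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
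Yang and Belfiore showed that block-diagonal space-time codes with non-vanishing determinant (NVD) achieve the optimal diversity-multiplexing tradeoff (DMT) of the MIMO non-orthogonal amplify-and-forward (NAF) channel with $N$ relays. The known proofs pair the eigenvalues of the channel with those of a codeword difference, and then either compare regions of exponents or solve a water-filling problem. We replace these steps by one fact: the determinant of an $m\times m$ positive semidefinite matrix is at most the $m$th power of its trace. This shows at once that a decoding error requires an outage or an atypically large noise, for any fading law, antenna numbers and relay matrices. Earlier proofs take the continuity of the tradeoff curve for granted. Under Rayleigh fading we obtain it by rescaling the channel, both for the usual relay gains and for optimized ones.
\end{abstract}

\section*{Notations}
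Matrices are written in capitals. The conjugate transpose of $X$ is $X^\dagger$ and its Frobenius norm is $\|X\|$. Logarithms are in base $2$. We write $q\doteq\SNR^\alpha$ when $\log q/\log\SNR\to\alpha$ as $\SNR\to\infty$. The signs $\dleq$ and $\dgeq$ bound the upper and the lower limit of this ratio. A quantity is \emph{negligible} if it decays faster than every power of $\SNR$.

\section{Introduction}
In the NAF protocol of Nabar \emph{et al.}~\cite{Nabar} and Azarian \emph{et al.}~\cite{Azarian}, half-duplex relays take turns repeating what they hear while the source continues to transmit. Yang and Belfiore~\cite{YB} extended the protocol to multiple antennas. Their main result~\cite[Theorem~4]{YB} is that, with $N$ relays and $\ns$ source antennas, a block-diagonal NVD code of length $4N\ns$ achieves the optimal DMT~\cite{ZT}.

The substance of this result is that an NVD code rarely errs outside outage. Two proofs of that fact are in use. The first, due to Elia \emph{et al.}~\cite{Elia} and followed in~\cite{YB,EK}, starts from the mismatched eigenvalue bound. It derives one distance estimate for each number of retained eigenvalues, and matches these estimates with the outage region written in eigenvalue exponents. The second, due to Tavildar and Viswanath~\cite{TV}, finds the worst channel outside outage by aligning singular vectors and then water-filling. Ordentlich and Erez~\cite{OE} give a non-asymptotic form of the resulting distance bound. As Jald\'en and Elia observe~\cite{JE}, arguments of this kind also need the tradeoff curve to be continuous. That is a real issue here, since~\cite{YB} has no formula for the curve.

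This paper does two things.
\begin{enumerate}
\item It proves the theorem without eigenvalue pairing, exponent regions, water-filling or random coding. If $A$ is the channel and $\Delta$ is a codeword difference, the determinant of $\Delta^\dagger(I+A^\dagger A)\Delta$ is the product of the two quantities that define outage and NVD. Its trace is small whenever the two codewords are confused. Comparing determinant and trace gives achievability, and the converse is the usual application of Fano's inequality~\cite{ZT}.
\item It supplies the continuity under Rayleigh fading, by a change of variables that does not require knowing the curve.
\end{enumerate}
The ingredients have a history. The distance bound implicit in Lemma~\ref{lem:key} is, up to constants, that of~\cite{TV,OE}. Passing from $A^\dagger A$ to $I+A^\dagger A$ is the regularization behind MMSE-GDFE lattice decoding~\cite{ECD,JE}, which has been combined with determinant bounds for algebraic lattices in~\cite{LVL,CLB}. Our contribution is to apply it directly to the maximum likelihood (ML) error event, which makes the eigenvalue analysis unnecessary.

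Section~\ref{sec:model} sets up the model and Section~\ref{sec:criteria} states the theorems. Section~\ref{sec:construction}, on which they do not depend, exhibits codes for all $N$ and $\ns$. Section~\ref{sec:conclusion} concludes, and the theorems are proved in the appendices.

\section{System Model and Problem Formulation}\label{sec:model}
\subsection{Channel Model}
The source has $\ns$ antennas, relay $i$ has $n_i$, and the destination has any number. The source-destination, source-relay and relay-destination matrices are $F$, $H_i$ and $G_i$, for $i=1,\dots,N$. They are fixed during a codeword, independent of the message and the noise, and known to the destination but not to the source. The fading is \emph{Rayleigh} if all their entries are i.i.d.\ $\mathcal{CN}(0,1)$.

The $i$th cooperation frame has two partitions of equal length, in which the source sends $X_1$ and $X_2$. The received signals are
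\begin{align*}
Y_1&=\sqrt{\pi_1\SNR}\,FX_1+V_1,\qquad
Y_{\mathrm r}=\sqrt{\pi_1\rho\,\SNR}\,H_iX_1+W,\\
Y_2&=\sqrt{\pi_3\SNR}\,G_iB_iY_{\mathrm r}+\sqrt{\pi_2\SNR}\,FX_2+V_2 .
\end{align*}
Here $\pi_1,\pi_2,\pi_3$ are power allocation factors, $\rho$ is the geometric gain, and $V_1,V_2,W$ are independent standard complex Gaussian noises. A \emph{relay rule} $B$ specifies, at each $\SNR$, measurable functions $B_i=B_i(H_i)$ with
\begin{equation}\label{eq:power}
\Tr\bigl\{(I+\pi_1\rho\,\SNR\,H_iH_i^\dagger)B_i^\dagger B_i\bigr\}\le n_i .
\end{equation}

\subsection{The Equivalent Channel}
Let $P_i=\sqrt{\pi_3\SNR}\,G_iB_i$. Multiplying $Y_2$ by the invertible matrix $\Gamma_i=(I+P_iP_i^\dagger)^{-1/2}$ whitens its noise. As in~\cite{YB}, stacking the $2N$ partitions then gives
\begin{equation}\label{eq:channel}
Y=AX+Z,
\end{equation}
where $Z$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries, $X$ has $m=2N\ns$ rows, and
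\begin{equation}\label{eq:A}
A=\diag(A_1,\dots,A_N),\qquad
A_i=\sqrt{m\,\SNR}\begin{bmatrix}\sqrt{\pi_1}\,F&0\\ \sqrt{\pi_1\rho}\,\Gamma_iP_iH_i&\sqrt{\pi_2}\,\Gamma_iF\end{bmatrix}.
\end{equation}
We have moved a factor $\sqrt m$ from the input into $A$, so the source may spend average energy $1$ per column of $X$. Each column takes $2N$ channel uses.

\subsection{Diversity-Multiplexing Tradeoff}
A \emph{code} for~\eqref{eq:channel} is a set of $M\ge2$ equiprobable $m\times L$ matrices with $\mathbb E\|X\|^2\le L$. Its rate per column is $R=(\log M)/L$, and $\Pe$ is its average ML error probability. The outage probability is
\[
\Pout(R)=\mathrm{Prob}\{\log\det(I+A^\dagger A)\le R\}.
\]
\begin{definition}
A \emph{scheme} consists of one code for each $\SNR$, of any length, with $R$ bounded away from $0$. It has multiplexing gain $r$ and diversity gain $d$ if
\[
\lim_{\SNR\to\infty}\frac{R}{2N\log\SNR}=r,\qquad
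\liminf_{\SNR\to\infty}\frac{-\log\Pe}{\log\SNR}=d .
\]
For a given relay rule, the optimal DMT $\dNAF(r)$ is the supremum of $d$ over schemes with multiplexing gain $r$.
\end{definition}

\section{Optimal Codes Design Criteria}\label{sec:criteria}
\subsection{A General Result}
\begin{lemma}\label{lem:key}
For any matrix $A$ with $m$ columns and any $m\times m$ matrix $\Delta$,
\[
|\det\Delta|^2\,\det(I+A^\dagger A)\le\bigl(\|\Delta\|^2+\|A\Delta\|^2\bigr)^m .
\]
\end{lemma}
\begin{IEEEproof}
The matrix $\Delta^\dagger(I+A^\dagger A)\Delta$ is positive semidefinite. Its determinant is the left-hand side, its trace is $\|\Delta\|^2+\|A\Delta\|^2$, and none of its $m$ eigenvalues exceeds the trace.
\end{IEEEproof}

\begin{theorem}\label{thm:general}
In~\eqref{eq:channel}, let $A$ be any random matrix with $m$ columns, known to the receiver and independent of $(X,Z)$. Its law may depend on $\SNR$.
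\begin{enumerate}
\item Suppose that the codewords are $m\times m$, have norm at most $1$, and satisfy
\[
\delta:=\min_{X\ne X'}|\det(X-X')|^2\dgeq\SNR^{-s}.
\]
Then, for every $s'>s$, we have $\Pe\le\Pout(s'\log\SNR)+\epsilon$ with $\epsilon$ negligible.
\item For every $\eta\in(0,1)$ there is $c_\eta>0$, depending only on $\eta$, such that every code of rate $R$ has $\Pe\ge c_\eta\Pout((1-\eta)R)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:general}.
\end{IEEEproof}

\subsection{Design Criteria}
\begin{definition}[Rate-$n$ NVD code~\cite{YB}]
An alphabet family is \emph{scalably dense} if, for each $\alpha\in[0,1]$, it provides sets $\cA=\cA(\SNR)\subset\mathbb C$ of at least two points with $|\cA|\doteq\SNR^\alpha$ and $\max_{a\in\cA}|a|^2\dleq\SNR^\alpha$. A \emph{rate-$n$ NVD code} maps $nm$ symbols from $\cA$ to an $m\times m$ matrix by a fixed linear map. The matrices of distinct symbol vectors must satisfy $|\det(X-X')|\ge\kappa$, with $\kappa>0$ independent of $\SNR$.
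\end{definition}

For transmission we divide all codewords by the largest codeword norm.\footnote{Any larger scale allowed by the power constraint also works. It amounts to replacing $A$ by $\theta A$ with $\theta\ge1$, which can only lower the upper bound of Theorem~\ref{thm:general}.} The square of that norm is $\dleq\SNR^\alpha$, so the normalized code has
\begin{equation}\label{eq:delta}
\delta\dgeq\SNR^{-m\alpha}.
\end{equation}

Call a relay rule \emph{regular} if, for all $i$, $H$ and $t\in(0,1]$, we have $B_i(H)=T\,B_i(tH)$ for some matrix $T$ with singular values in $[t,1]$. For a scalar gain $B_i=b(H)I$, $b\ge0$, this says that $b(H)\le b(tH)\le b(H)/t$. The scalar gain that meets~\eqref{eq:power} with equality is regular. So are the gain proportional to $\min\{1,\lambda_{\max}(HH^\dagger)^{-1/2}\}$ used in~\cite{YB} and the matrix gain $(I+\pi_1\rho\,\SNR\,HH^\dagger)^{-1/2}$.

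We can now state the theorem of Yang and Belfiore.

\begin{theorem}\label{thm:main}
Let $\cX$ be a rate-$2\ns$ NVD code with codewords $\diag(\Xi_1,\dots,\Xi_N)$, where each block is $2\ns\times2\ns$. Let $\cC$ be the code of length $4N\ns$ that sends, in frame $i$, the upper half of $\Xi_i$ as $X_1$ and the lower half as $X_2$. Then $\cC$ achieves the optimal DMT of the $N$-relay MIMO NAF channel. Precisely, its diversity gain $d_\cC(r)$ satisfies the following for $0\le r\le\ns$.
\begin{enumerate}
\item[(a)] For every fading law, relay rule and scalably dense alphabet,
\[
\dNAF(r^+)\le d_\cC(r)\le\dNAF(r).
\]
For each $r>0$, even at a jump of $\dNAF$, the alphabet sizes can be chosen so that $d_\cC(r)=\dNAF(r)$.
\item[(b)] Under Rayleigh fading with a regular rule, $d_\cC(r)=\dNAF(r)$ for every $r$ and every scalably dense alphabet.
\item[(c)] Under Rayleigh fading, for every $r$ and every scalably dense alphabet, there is a rule with which $d_\cC(r)$ equals the supremum of $\dNAF(r)$ over all rules.
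\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{remark}
Part (a) is what the earlier arguments establish, with their continuity proviso made explicit. Some proviso is needed for arbitrary laws: on a channel without fading the curve jumps from $\infty$ to $0$, and at the jump the performance depends on the $o(\log\SNR)$ term of the rate. Parts (b) and (c) remove the proviso for the Rayleigh model of~\cite{YB}. Part (a) uses no independence between links, so it also covers the virtual relay and antenna selection schemes of~\cite{YB}.
\end{remark}

\begin{remark}
Let $\dout(s)$ be the exponent of $\Pout(s\log\SNR)$. A rate-$n$ NVD code used directly on~\eqref{eq:channel} has $R\sim r\log\SNR$ with $r=n\alpha$. By~\eqref{eq:delta} and Theorem~\ref{thm:general}, its diversity gain is at least $\dout(s')$ for all $s'>mr/n$. This is~\cite[Theorem~3]{YB} when $A$ has at least $m$ rows. With fewer rows, that statement has the number of rows in place of $m$, which cannot be right: on a $1\times2$ Rayleigh channel it would give the Golden code diversity $2-r$, above the optimum $2-2r$. Only the form with $m$ is needed for the relay channel.
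\end{remark}

\section{Codes Construction}\label{sec:construction}
Codes as in Theorem~\ref{thm:main} are built in~\cite{YB,Lu,EK}. For completeness we give an example for every $N$ and $\ns$. It is the cyclic algebra code of~\cite{KR,Elia}, with only every $N$th layer retained.

By Dirichlet's theorem, choose a prime $p\equiv1\pmod m$ and a prime $\ell\equiv1\pmod4$ that is a primitive root modulo $p$. Write $\ell=|\gamma|^2$ with $\gamma\in\mathbb Z[\ii]$. Let $\mathbb K$ be the subfield of $\mathbb Q(\ii,\zeta_p)$ of degree $m$ over $\mathbb Q(\ii)$, let $\OK$ be its ring of integers, and let $\sigma$ generate its Galois group over $\mathbb Q(\ii)$. The Frobenius map $\zeta_p\mapsto\zeta_p^\ell$ of $\gamma$ generates $\mathrm{Gal}(\mathbb Q(\ii,\zeta_p)/\mathbb Q(\ii))$, so $\gamma$ stays prime in $\OK$.

Let $E$ be the $m\times m$ matrix with ones on the superdiagonal, $\gamma$ in the lower left corner and zeros elsewhere, so that $E^m=\gamma I$. For $z=(z_0,\dots,z_{m-1})\in\OK^m$, put
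\[
X(z)=\sum_{j=0}^{m-1}\diag\bigl(z_j,\sigma z_j,\dots,\sigma^{m-1}z_j\bigr)E^j .
\]
\begin{lemma}
If $z\ne0$, then $|\det X(z)|\ge1$.
\end{lemma}
\begin{IEEEproof}
Since $\sigma(X(z))=EX(z)E^{-1}$, the determinant is an algebraic integer fixed by $\sigma$, and so lies in $\mathbb Z[\ii]$. It remains to see that it is nonzero. If $\gamma\mid z_0$, then $X(z)E^{-1}=X(z_1,\dots,z_{m-1},z_0/\gamma)$. After finitely many such steps we may assume $\gamma\nmid z_0$. Modulo $\gamma$, the matrix is then upper triangular, and its diagonal entries $\sigma^kz_0$ are nonzero in the field $\OK/\gamma\OK$.
\end{IEEEproof}

Now set $z_j=0$ unless $N\mid j$. An entry of $X(z)$ then vanishes unless its row and column indices agree modulo $N$. Sorting the indices by residue makes $X(z)$ block diagonal, with $N$ blocks of size $2\ns$. In a $\mathbb Z[\ii]$-basis of $\OK$, the $2\ns$ remaining elements $z_j$ have $2\ns m$ coordinates. Taking these in a QAM alphabet gives a rate-$2\ns$ NVD code with $\kappa=1$.

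\section{Conclusion}\label{sec:conclusion}
The optimality of NVD codes on the NAF channel follows from comparing a determinant with a trace. The form of the relay channel matters only for continuity. The argument does not evaluate $\dNAF$ or identify the best relay rule, two questions raised in~\cite{YB}.

\appendices
\section{Proof of Theorem~\ref{thm:general}}\label{app:general}
\subsection{Upper Bound}
If $X$ is sent and the decoder prefers $X'\ne X$, then $\Delta=X-X'$ satisfies $\|A\Delta+Z\|\le\|Z\|$. Hence $\|A\Delta\|\le2\|Z\|$. Also $\|\Delta\|\le2$. By Lemma~\ref{lem:key}, every error therefore implies
\[
\delta\,\det(I+A^\dagger A)\le(4+4\|Z\|^2)^m .
\]
Outside the outage event at rate $s'\log\SNR$, the left-hand side is at least $\SNR^{(s'-s)/2}$ for large $\SNR$. Thus
\[
\Pe\le\Pout(s'\log\SNR)+\mathrm{Prob}\bigl\{(4+4\|Z\|^2)^m\ge\SNR^{(s'-s)/2}\bigr\}.
\]
The last term is negligible by Markov's inequality, since $\|Z\|$ has a fixed law with finite moments of all orders.

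\subsection{Lower Bound}
Fix a value of $A$ in outage at rate $(1-\eta)R$, and let $p$ be the error probability for that value. The matrix $Q=\mathbb E[XX^\dagger]/L$ has trace at most $1$, so $Q\preceq I$. The Gaussian maximum entropy bound gives
\[
\mathcal I(X;Y)\le L\log\det(I+AQA^\dagger)\le L\log\det(I+A^\dagger A)\le(1-\eta)\log M .
\]
With $h$ the binary entropy function, Fano's inequality yields $\eta\log M\le h(p)+p\log M$. Since $\log M\ge1$, we get $h(p)+p\ge\eta$. As $h(p)+p\to0$ when $p\to0$, this forces $p\ge c_\eta>0$. Averaging over $A$ finishes the proof.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\subsection{Proof of (a)}
The code $\cC$ carries $2\ns m$ symbols in $2\ns$ columns. Its rate is $m\log|\cA|$, so its multiplexing gain $r$ satisfies $2Nr=m\alpha$. The destination observes the diagonal blocks $A_i\Xi_i+Z_i$ of $AX+Z$, with $X\in\cX$. The other blocks are pure noise and add the same amount to every ML metric. Hence $\cC$ has the same error probability as $\cX$ on~\eqref{eq:channel}. By~\eqref{eq:delta} and Theorem~\ref{thm:general},
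\begin{equation}\label{eq:upper}
\Pe(\cC)\le\Pout(s'\log\SNR)+\epsilon\qquad\text{for every }s'>2Nr,
\end{equation}
with $\epsilon$ negligible.

Let $\cC'$ be any scheme with rate $R$ and multiplexing gain $r'>r$. Choose $s'$ and $\eta$ with $2Nr<s'<(1-\eta)2Nr'$. For large $\SNR$ we have $s'\log\SNR\le(1-\eta)R$, so~\eqref{eq:upper} and the lower bound of Theorem~\ref{thm:general} give
\[
\Pe(\cC)\le c_\eta^{-1}\Pe(\cC')+\epsilon .
\]
Therefore $d_\cC(r)\ge\dNAF(r')$ for all $r'>r$. The inequality $d_\cC(r)\le\dNAF(r)$ holds by definition.

For the last claim, take $r_k\uparrow r$ and $d_k\uparrow\dNAF(r)$, both strictly from below. We have just shown that the code with gain $r_k$ has $\Pe\le\SNR^{-d_k}$ once $\SNR\ge S_k$. Let the thresholds $S_k$ increase to infinity, so fast that the size and energy conditions on the $k$th alphabet hold to within $1/k$ in the exponent beyond $S_k$. Using that alphabet on $[S_k,S_{k+1})$ gives multiplexing gain $r$ and diversity gain $\dNAF(r)$.

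\subsection{Proof of (b) and (c)}
Let $\nu$ be the total number of entries of $F$, the $G_i$ and the $H_i$. A superscript indicates the relay rule in use.

\begin{lemma}\label{lem:scale}
Assume Rayleigh fading. Let $0<R_1\le R_2$ and $t=\bigl((2^{R_1}-1)/(2^{R_2}-1)\bigr)^{1/2}$. Suppose that two rules satisfy $\tilde B_i(H)=T_i(H)B_i(tH)$, where each $T_i(H)$ has singular values in $[t,1]$. Then
\[
\Pout^{\tilde B}(R_2)\le t^{-2\nu}\Pout^{B}(R_1).
\]
\end{lemma}
\begin{IEEEproof}
Let $A$ be the matrix~\eqref{eq:A} formed from $(F,G_i,H_i)$ with rule $\tilde B$. Form it again from $(tF,\,G_iT_i(H_i),\,tH_i)$ with rule $B$. The matrices $P_i$ and $\Gamma_i$ do not change, so the result is $tA$. Now $\det(I+t^2A^\dagger A)-1$ is a polynomial in $t^2$ with nonnegative coefficients and no constant term. Hence
\[
\det(I+t^2A^\dagger A)-1\le t^2\bigl(\det(I+A^\dagger A)-1\bigr),
\]
and outage of $A$ at rate $R_2$ implies outage of $tA$ at rate $R_1$.

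If a linear map of $\mathbb C^k$ has singular values in $[t,1]$, the image of a standard Gaussian vector has density at most $t^{-2k}$ times the standard one. Apply this to $F$, to each $H_i$ and, given $H_i$, to each row of $G_i$. The new channel matrices have joint density at most $t^{-2\nu}$ times the Rayleigh density. So $tA$ is in outage at rate $R_1$ with probability at most $t^{-2\nu}\Pout^B(R_1)$.
\end{IEEEproof}

Let $\cC'$ be any scheme with rate $R$, multiplexing gain $r$ and diversity gain $d$ under a rule $B$. Fix $\eta\in(0,1)$ and take
\[
R_1=(1-\eta)R,\qquad R_2=(2Nr+\eta)\log\SNR .
\]
Then $R_1\le R_2$ for large $\SNR$. Since $R$ is bounded away from $0$, we have $t^{-2}\doteq\SNR^{\eta(2Nr+1)}$.

In case (b), take $\tilde B=B$, which regularity allows. In case (c), take $\tilde B_i(H)=tB_i(tH)$. This rule obeys~\eqref{eq:power} because $t^2(I+\beta HH^\dagger)\preceq I+\beta(tH)(tH)^\dagger$ for $\beta\ge0$. In both cases~\eqref{eq:upper}, Lemma~\ref{lem:scale} and the lower bound of Theorem~\ref{thm:general} give
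\[
\Pe^{\tilde B}(\cC)\le\Pout^{\tilde B}(R_2)+\epsilon
\le t^{-2\nu}\Pout^{B}(R_1)+\epsilon
\le c_\eta^{-1}t^{-2\nu}\Pe^{B}(\cC')+\epsilon .
\]
Thus, with rule $\tilde B$, the code $\cC$ has diversity gain at least $d-\eta\nu(2Nr+1)$. Letting $\eta\to0$ proves (b).

For (c), choose at each $\SNR$ a rule whose error probability with $\cC$ is within $e^{-\SNR}$ of the infimum over all rules. This one choice satisfies the same bound for every $\cC'$, $B$ and $\eta$, which proves (c).

\end{document}
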